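\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Hy}{\mathbb H^2}

\title[Systole and small eigenvalues]{A short proof of Jammes's theorem
on the systole and small eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jammes proved that an orientable hyperbolic surface of Euler characteristic
$\chi<0$, closed or geometrically finite without cusps, has at most $-\chi-1$
eigenvalues in $[0,\frac14]$ once its systole exceeds $3.46$. We give a short
self-contained proof, with the constant $3.4$, which treats compact and
non-compact surfaces together.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte d'un th\'eor\`eme de Jammes sur le nombre de
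petites valeurs propres des surfaces hyperboliques de grande systole. Un m\^eme
argument couvre les cas compact et non compact, et la constante $3{,}46$ y est
remplac\'ee par $3{,}4$.
\end{abstract}

\keywords{hyperbolic surfaces, systole, small eigenvalues, Borsuk--Ulam theorem}
\maketitle

\section{Introduction}

The Laplace eigenvalues of a hyperbolic surface that lie in $[0,\frac14]$ are
called small, and much work has gone into counting them. Our surfaces are
connected, complete and orientable, and we list the eigenvalues with
multiplicity as $\lambda_0\le\lambda_1\le\cdots$. J.-P.~Otal and E.~Rosas found
the best bound that depends only on the topology:

\begin{theo}[\cite{or09}]\label{th:or}
Every closed hyperbolic surface of Euler characteristic $\chi$ satisfies
$\lambda_{-\chi}>\frac14$.
\end{theo}

\begin{rema}
W.~Ballmann, H.~Matthiesen and S.~Mondal have a version for all complete
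Riemannian surfaces of finite type with $\chi<0$ \cite{bmm16,bmm17}.
\end{rema}

The bound is attained by surfaces of P.~Buser \cite{bu77}, which have very short
closed geodesics. P.~Jammes \cite{ja21} showed that it drops by one when the
systole, the length of a shortest closed geodesic, exceeds $3.46$. The purpose of
this note is to give a simpler proof of his theorem. The constant improves
slightly along the way.

\begin{theo}\label{th:main}
Let $S$ be a hyperbolic surface of Euler characteristic $\chi<0$, either closed
or geometrically finite without cusps, whose systole is at least $3.4$. Then $S$
has at most $-\chi-1$ eigenvalues in $[0,\frac14]$, that is,
$\lambda_{-\chi-1}(S)>\frac14$.
\end{theo}

\begin{rema}
When $S$ is not compact, its essential spectrum starts at $\frac14$, and
$\lambda_{-\chi-1}>\frac14$ is shorthand for the bound on the number of
$L^2$-eigenvalues.
\end{rema}

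\begin{rema}
The closed case also follows from the Selberg trace formula, with a better
constant. Improving on H.~Huber \cite{hu76}, M.~Fortier Bourque and B.~Petri
\cite[Th.~10.2]{fp23} show that a closed surface of genus $g$ and systole $s$ has
fewer than $16(g-1)/s^2$ small eigenvalues, so that $s\ge2\sqrt2$ suffices. Their
argument does not cover infinite area, where we know of no earlier proof besides
that of \cite{ja21}.
\end{rema}

We keep the two-step plan of \cite{ja21}, which comes from B.~S\'evennec
\cite{se02}, Otal \cite{ot08} and Otal and Rosas \cite{or09}. A topological step
finds a combination of eigenfunctions whose nodal domains all lift to covers of
characteristic at least $-1$. A geometric step shows that the Rayleigh quotient
on such covers exceeds $\frac14$. The simplification lies in how each step is
carried out.

For the first step, \cite{ja21} relies on the analysis of nodal graphs in
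\cite{or09}, on the triviality of certain double covers and on a lemma of
S\'evennec. The non-compact case then needs a truncation and a theorem of Lax and
Phillips. We replace all this by one explicit odd map, to which the Borsuk--Ulam
theorem applies. The map is built from the sets $\{\pm f>t\}$, which also appear
in \cite{bmm16,bmm17}. Since we integrate over $t$, the function $f$ only has to
be continuous.

For the second step, the hard case is the one-holed torus. In \cite{ja21} its
critical exponent is estimated by sorting the geodesic arcs that cross a polygon
with infinitely many sides. We cut the torus along a geodesic and impose no
boundary condition there. The twist parameter then disappears, and a single
geometric series handles all the covers.

Section~\ref{sec:geom} contains the hyperbolic geometry, and
Section~\ref{sec:series} the lower bound for the Rayleigh quotient.
Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. Only textbook
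results are quoted in the proofs; in particular Theorem~\ref{th:or} is not used.

\section{Lemmas from hyperbolic geometry}\label{sec:geom}

\subsection{Surfaces of characteristic at least $-1$ with large systole}

A \emph{wide $m$-gon} is a closed convex region of $\Hy$ bounded by $m\ge1$
disjoint complete geodesics whose mutual distances exceed $2\ln(m-1)$. For $m=1$
this just means a half-plane. A \emph{tile} is a wide $m$-gon, or one of the four
quarters into which a wide $4$-gon is cut by two perpendicular axes of symmetry.

\begin{lemm}\label{lem:tiles}
Let $X$ be a geometrically finite hyperbolic surface without cusps, with
$\chi(X)\ge-1$ and no closed geodesic shorter than $3.4$. Then $X$ can be cut
into finitely many tiles.
\end{lemm}

\begin{proof}
The surface is the plane, a cylinder, a pair of pants or a one-holed torus. The
plane is the union of two half-planes. A cylinder, cut along a geodesic
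perpendicular to its closed geodesic, becomes a wide $2$-gon. A pair of pants is
cut by its three seams, prolonged into the funnels, into two regions with three
sides each. The distances between these sides are half the lengths of the cuffs,
hence at least $1.7>2\ln2$.

Now let $X$ be a one-holed torus. Let $\gamma$ be a shortest non-separating
simple closed geodesic, and $\ell$ its length. Cutting the convex core along
$\gamma$ gives a pair of pants with two cuffs of length $\ell$. Let $\beta$ be
the seam between them, and $2k$ its length. The three seams, and the axes of
symmetry through the midpoint of $\beta$ of the two resulting hexagons, cut the
pants into four congruent right-angled pentagons. Each has sides of lengths
$\ell/2$ and $k$ meeting at a vertex $o$. The side opposite $o$ lies on the
boundary of the core, and its length $a$ is given by \cite[Th.~2.3.4]{bu92}
\[
\cosh a=\sinh(\ell/2)\,\sinh k .
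\]
Prolonging the cuts into the funnel, we divide $X$ into four copies of a region
$T$ (Figure~\ref{fig}). Reflect $T$ in its two sides through $o$. This exhibits
$T$ as a quarter of a region $P$ bounded by four complete geodesics. Opposite
sides of $P$ are at distance $\ell$ or $2k$, and neighbouring sides at distance
$a$. We must check that these three numbers exceed $2\ln3$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\fill[gray!20] (0,0)--(1.155,0) arc(180:120:1.155) arc(30:52:2)
  arc(-38:-90:1.563)--cycle;
\draw[dotted] (0,0) circle(2);
\foreach \r in {0,180}{\begin{scope}[rotate=\r]
\draw[thick] (30:2) arc(120:240:1.155);
\draw[thick] (52:2) arc(-38:-142:1.563);
\end{scope}}
\draw (-1.155,0)--(1.155,0) (0,-0.975)--(0,0.975);
\draw[dashed] (0.611,1.100) arc(203:246.6:1.218);
\node at (0.6,-0.22) {$\ell/2$}; \node at (-0.15,0.5) {$k$};
\node at (1.0,0.87) {$a$}; \node at (-0.14,-0.14) {$o$};
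\node at (0.42,0.42) {$T$}; \node at (-0.8,-0.65) {$P$};
\end{tikzpicture}
\caption{The region $P$ and its quarter $T$}\label{fig}
\end{figure}

In $X$, the arc $\beta$ leaves $\gamma$ on one side and returns on the other.
Close it up with an arc of $\gamma$ of length $t\le\ell/2$. The resulting simple
loop has intersection number one with $\gamma$, so its geodesic representative
has length $\ell'\ge\ell$. Its holonomy is the product of two translations along
perpendicular axes,
\[
\begin{pmatrix}\cosh k&\sinh k\\ \sinh k&\cosh k\end{pmatrix}
\begin{pmatrix}e^{\pm t/2}&0\\0&e^{\mp t/2}\end{pmatrix}.
\]
Taking the trace, we get
\[
\cosh(\ell/2)\le\cosh(\ell'/2)=\cosh k\,\cosh(t/2)\le\cosh k\,\cosh(\ell/4).
\]
With $x=\cosh(\ell/2)\ge\cosh1.7>2.8$, this reads $\cosh^2k\ge2x^2/(x+1)$.
Therefore
\begin{equation}\label{eq:torus}
\cosh2k\ge\frac{4x^2}{x+1}-1>7,\qquad
\cosh^2a\ge(x-1)^2(2x+1)>21 .
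\end{equation}
Since $\cosh(2\ln3)=41/9<\sqrt{21}$, both $2k$ and $a$ exceed $2\ln3$. So does
$\ell$, and $P$ is wide.
\end{proof}

\begin{rema}
Jammes estimates the same seam in \cite[\S2.2]{ja21}. The second inequality in
\eqref{eq:torus} is a form of Schmutz's sharp relation between the systole and
the boundary length of a one-holed torus \cite{sc93}.
\end{rema}

\subsection{The core of an open set}

From now on $S=\Gamma\backslash\Hy$ is closed or geometrically finite without
cusps, with Euler characteristic $\chi<0$. For a subgroup $G\subset\Gamma$, let
$\Lambda(G)$ be its limit set and $N(G)\subset\Hy$ the interior of the convex hull
of $\Lambda(G)$. If $G$ is trivial or cyclic, $N(G)$ is empty. Otherwise we have
two classical facts \cite[\S5.3 and Th.~10.1.2]{be83}:
\begin{itemize}
\item[(a)] $\Lambda(G)$ is infinite, and the pairs of endpoints of axes of
elements of $G$ are dense in $\Lambda(G)\times\Lambda(G)$;
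\item[(b)] $G\backslash N(G)$ has finite area if and only if $G$ is finitely
generated. By Gauss--Bonnet, the area is then $-2\pi\chi(G\backslash\Hy)$.
\end{itemize}

\begin{lemm}\label{lem:disjoint}
If $D,D'\subset\Hy$ are disjoint connected open sets, invariant under subgroups
$G,G'$ of $\Gamma$, then $N(G)$ and $N(G')$ are disjoint.
\end{lemm}

\begin{proof}
Suppose they meet. Then some geodesic with both ends in one limit set meets the
region of the other group: take a boundary geodesic if the two regions differ,
and a diagonal of an inscribed ideal quadrilateral if they coincide. The other
limit set has points strictly on both sides of this geodesic. By (a), there are
$g\in G$ and $g'\in G'$ whose axes cross. Join a point $p\in D$ to $gp$ by a path
in $D$. Its translates under the powers of $g$ form a curve in $D$ with the same
ends as the axis of $g$. Do the same for $g'$ in $D'$. The two curves have linked
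ends, so they meet, which is absurd.
\end{proof}

Let $U\subset S$ be open. For each component $D$ of its preimage in $\Hy$, let
$\Gamma_D$ be the stabiliser of $D$. We define the \emph{core} $K(U)$ as the
projection to $S$ of the union of all the $N(\Gamma_D)$. If $D$ lies over the
component $\Omega$ of $U$, then $\Omega=\Gamma_D\backslash D$, and we write
$S_\Omega$ for the cover $\Gamma_D\backslash\Hy$ of $S$.

\begin{lemm}\label{lem:core}
Each $S_\Omega$ is geometrically finite, and $K(U)$ has area $2\pi n(U)$, where
\[
n(U)=\sum_\Omega\max\bigl(0,-\chi(S_\Omega)\bigr)\in\{0,1,\dots,-\chi\}.
\]
Moreover:
\begin{enumerate}
\item if $U\subset U'$, then $K(U)\subset K(U')$;
\item if $U\cap U'=\emptyset$, then $K(U\cup U')$ is the disjoint union of $K(U)$
and $K(U')$;
\item if $U$ is the increasing union of open sets $U_j$, then $K(U_j)=K(U)$ for
large $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
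The sets $N(\Gamma_D)$ are permuted by $\Gamma$ and are pairwise disjoint by
Lemma~\ref{lem:disjoint}. So $K(U)$ is the disjoint union of the surfaces
$\Gamma_D\backslash N(\Gamma_D)$, one for each $\Omega$. It lies in
$\Gamma\backslash N(\Gamma)$, whose area is $-2\pi\chi$. Fact (b) now gives the
first assertion, and (2) follows as well. Property (1) holds because
$D\subset D'$ implies $\Gamma_D\subset\Gamma_{D'}$. For (3), note that $\Gamma_D$
is the image of $\pi_1(\Omega)$ in $\Gamma$. Only finitely many $\Omega$
contribute to $K(U)$, and the group of each is generated by finitely many loops
with a common base point. For large $j$ all these loops lie in $U_j$.
\end{proof}

\section{Poincar\'e series}\label{sec:series}

We now bound the Rayleigh quotient from below, one tile at a time, in the manner
of \cite{bu77}. We use Barta's positive supersolution argument \cite{ba37}, with a
supersolution obtained by summing over an orbit, as in Patterson--Sullivan theory
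\cite{su87}. For $m=3$ the count below is essentially the one made in \cite{ja21}
for a pair of pants. Our sign convention is $\Delta=-\operatorname{div}\nabla$.

\begin{theo}\label{th:rayleigh}
Let $X$ be as in Lemma~\ref{lem:tiles}. Every non-zero $\phi\in H^1(X)$ satisfies
$\int_X|\nabla\phi|^2>\frac14\int_X\phi^2$.
\end{theo}

\begin{proof}
Let $T$ be a tile, equal to a wide $m$-gon $P$ or to a quarter of it. Fix an
interior point $o$ of $P$; in the second case take the point where the two axes
meet. Let $W$ be the group generated by the reflections in the sides of $P$, and
set
\[
u(p)=\sum_{w\in W}\bigl(\cosh d(p,wo)\bigr)^{-1/2}.
\]

If $m=1$ the sum is finite. Otherwise let $\rho>2\ln(m-1)$ be the least distance
between two sides of $P$. The polygons $wP$ tessellate $\Hy$ in the pattern of an
$m$-regular tree, and $m(m-1)^{j-1}$ of them are $j\ge1$ steps away from $P$. For
such a polygon $wP$, the segment $[o,wo]$ crosses $j-1$ others from one side to
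another, so $d(o,wo)\ge(j-1)\rho$. Hence
\[
\sum_{w\in W}e^{-d(o,wo)/2}\le1+m\sum_{j\ge1}\bigl((m-1)e^{-\rho/2}\bigr)^{j-1}
<\infty .
\]
The function $y=\cosh d(\cdot,wo)$ satisfies $|\nabla y|^2=y^2-1$, and its
Hessian is $y$ times the metric. It follows that the series defining $u$
converges locally in $C^2$, and that
\[
\Delta\,y^{-1/2}=\tfrac14y^{-1/2}+\tfrac34y^{-5/2}.
\]
Thus $V=\Delta u/u$ is everywhere greater than $\frac14$.

The function $u$ is invariant under $W$ and under every symmetry of $P$ that
fixes $o$. So it is invariant under the reflection in each side of $T$, and its
normal derivative vanishes on $\partial T$. For $\phi\in C_c^\infty(X)$, Green's
formula therefore has no boundary term:
\[
\int_TV\phi^2=\int_T\nabla u\cdot\nabla\frac{\phi^2}{u}
=\int_T|\nabla\phi|^2-\int_Tu^2\Bigl|\nabla\frac\phi u\Bigr|^2
\le\int_T|\nabla\phi|^2 .
\]
Summing over the tiles of Lemma~\ref{lem:tiles}, we obtain a piecewise continuous
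function $V>\frac14$ on $X$ with $\int_XV\phi^2\le\int_X|\nabla\phi|^2$. Since $X$
is complete, $C_c^\infty(X)$ is dense in $H^1(X)$, and Fatou's lemma extends this
inequality to $H^1(X)$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

The topological step involves neither the Laplacian nor the systole.

\begin{lemm}\label{lem:bu}
Every real vector space $\mathcal E$ of continuous functions on $S$ of dimension
$-\chi$ contains a function $f\ne0$ with $n(\{f\ne0\})\le1$.
\end{lemm}

\begin{proof}
Dividing by $1+\sum|f_j|$, where $(f_j)$ is a basis of $\mathcal E$, we may assume
that the functions are bounded. Give $\mathcal E$ the supremum norm. For
$f\in\mathcal E$ and $t>0$, put
\[
K_t^\pm(f)=K(\{\pm f>t\}),\qquad
\sigma_t(f)=\mathbf 1_{K_t^+(f)}-\mathbf 1_{K_t^-(f)}\in L^2(S),
\]
and $n_t(f)=n(\{|f|>t\})$. By Lemma~\ref{lem:core}, the two sets $K_t^\pm(f)$ are
disjoint, decrease as $t$ grows, and have total area $2\pi n_t(f)$. In particular
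$\|\sigma_t(f)\|_{L^2}^2=2\pi n_t(f)$. Each set
\[
I_i(f)=\{t\in(0,1):n_t(f)=i\}
\]
is an interval, possibly empty. On it $\sigma_t(f)$ is constant, because nested
sets of equal finite area agree almost everywhere.

For non-zero $\sigma\in L^2(S)$, let $\varepsilon(\sigma)=\pm1$ be the sign of its
first non-zero coordinate in a fixed Hilbert basis. All that matters is that
$\varepsilon(-\sigma)=-\varepsilon(\sigma)$. On the unit sphere of $\mathcal E$,
define
\[
\Phi_i(f)=\int_{I_i(f)}\varepsilon(\sigma_t(f))\,dt,\qquad i=2,\dots,-\chi .
\]
Then $\Phi_i$ is odd, and $|\Phi_i(f)|$ is the length of $I_i(f)$.

To see that $\Phi_i$ is continuous, fix $f$. For all but finitely many
$t\in(0,1)$, there is $\delta\in(0,t)$ with $n_{t-\delta}(f)=n_{t+\delta}(f)$. If
$\|g-f\|_\infty\le\delta$, then
\[
K^\pm_{t+\delta}(f)\subset K_t^\pm(g)\subset K^\pm_{t-\delta}(f),
\]
and the two outer sets have the same area. So $\sigma_t(g)=\sigma_t(f)$ and
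$n_t(g)=n_t(f)$. Continuity follows by dominated convergence.

Thus $(\Phi_2,\dots,\Phi_{-\chi})$ is an odd continuous map from a sphere of
dimension $-\chi-1$ to $\mathbb R^{-\chi-1}$. By the Borsuk--Ulam theorem it
vanishes at some $f$ (for $\chi=-1$, take any $f$). Then $n_t(f)\le1$ for all but
finitely many $t\in(0,1)$. Letting $t\to0$ and using Lemma~\ref{lem:core}(3), we
get $n(\{f\ne0\})\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $S$ has $-\chi$ orthonormal real eigenfunctions with eigenvalues in
$[0,\frac14]$. Let $f$ be the element of their span given by Lemma~\ref{lem:bu}.
It is smooth, belongs to $H^1(S)$, and satisfies
\begin{equation}\label{eq:small}
\int_S|\nabla f|^2\le\frac14\int_Sf^2 .
\end{equation}
Let $\Omega$ be a component of $\{f\ne0\}$. By Lemmas~\ref{lem:core}
and~\ref{lem:bu}, the surface $S_\Omega=\Gamma_D\backslash\Hy$ is geometrically
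finite with $\chi(S_\Omega)\ge-1$. As it covers $S$, it has no cusp and no closed
geodesic shorter than $3.4$.

The lift of $f$ to $\Hy$ vanishes on $\partial D$. Its product with $\mathbf 1_D$
is therefore locally Lipschitz and $\Gamma_D$-invariant, and descends to a
non-zero element of $H^1(S_\Omega)$. Theorem~\ref{th:rayleigh} gives
\[
\int_\Omega|\nabla f|^2>\frac14\int_\Omega f^2 .
\]
Summing over all $\Omega$ contradicts \eqref{eq:small}.
\end{proof}

\begin{rema}
The same argument proves Theorem~\ref{th:or}. If $\mathcal E$ has dimension
$1-\chi$, we can make $\Phi_1$ vanish too. Every $S_\Omega$ is then a plane or a
cylinder, and for these Lemma~\ref{lem:tiles} needs no assumption on the systole.
\end{rema}

\end{document}
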